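# Variational theory for superfluid Fermi systems with the correct stability range and speed of sound

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine which correlations a variational wave function needs in order to describe the stability and the long-wavelength structure of a Fermi superfluid. The first part deals with local correlations. Fan and Krotscheck concluded that the Euler equation of the Jastrow–Feenberg BCS state has no solution for a net attractive interaction, however small the gap. We show that a term neglected in their argument diverges like $\ln(e_F/\Delta)$, and that their equation remains solvable at small gaps if the normal one is. The actual defect is that local correlations make the superfluid too stiff.

In the second part, we optimize correlations built from an arbitrary set of one-body operators. We sum the ring diagrams of the particle-hole and pairing channels, a treatment that becomes exact for large degeneracy. The stability range is that of the gauge-invariant ring sum if and only if the set contains one specific operator. Adding this operator to the density gives an algebraic Euler equation that obeys the $f$-sum rule and the compressibility sum rule and has the correct phonon limit. With $4n+4$ operators, the structure function converges to the full ring sum like $e^{-\pi\sqrt n}$, uniformly in wave number and gap.

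We apply the results to weakly coupled systems and to the zero-range gas, for which the speed of sound of the Jastrow–Feenberg state is found in closed form.

**Contents.** 1. Introduction · 2. Motivation: Local correlations in a superfluid · 3. BCS theory for state-dependent correlations · 4. Applications · 5. Discussion · Appendices A–C

## 1. Introduction

Microscopic theories of strongly interacting fermions either sum classes of Feynman diagrams or optimize a correlated wave function. For normal systems the two routes are closely related. The optimized Jastrow–Feenberg function, evaluated by the Fermi hypernetted chain method (FHNC-EL), contains a local approximation of the parquet diagrams [1–3]. The variational route also supplies a wave function, and its Euler equation signals an instability by losing its solution.

Fan and Krotscheck [4, 5] extended this program to superfluids. Their central conclusion, repeated in Ref. [6], is that local correlations produce a spurious instability for every negative Landau parameter $F_0^s$. They also noted that the slope of the structure function $S(q)$ comes out incorrectly. As a remedy they gave up the wave function and inserted the BCS Lindhard function into the ring sum. They pointed out that this function violates the $f$-sum rule, and asked which wave function belongs to the improved response functions.

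The gauge-invariant random phase approximation (RPA) itself goes back to Anderson [7]. It has been worked out for the BCS–BEC crossover [8], used for pair distribution functions [9], and identified as the leading correction at large degeneracy [10]. For normal systems, the ring sum has been derived from correlated basis functions [11]. A long-ranged Jastrow factor is known to make $S(q)$ linear [12, 13]. Projecting the RPA on a few vectors is an established numerical technique [14, 15], and a single collective mode has been used variationally in the normal gas [16].

We draw on these ideas. To our knowledge, however, it has not been established which correlations give a superfluid the correct stability range and speed of sound. We obtain four results:

1. The instability argument of Ref. [4] fails. At small gaps, the Euler equation of that work is solvable whenever its normal counterpart is solvable with some margin.
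2. At the level of ring diagrams, local correlations of any order overestimate the squared speed of sound by a factor that diverges like $\ln(e_F/\Delta)$.
3. One additional correlation operator, which we identify, gives the stability range of the gauge-invariant RPA at every wave number and gap, both sum rules, and the phonon limit.
4. A finite, explicit set of operators reproduces the full ring sum for $S(q)$ with a root-exponentially small error.

Section 2 re-examines the Euler equation of Ref. [4]. Section 3 develops the general theory, and Section 4 applies it. Section 5 states the scope of the results. Technical estimates are collected in the appendices.

## 2. Motivation: Local correlations in a superfluid

### 2.1 FHNC and Euler equations

We consider spin-1/2 fermions of density $\rho=N/\Omega$ at zero temperature, with $\hbar=1$ and $t(q)=q^2/2m$. The Bogoliubov amplitudes are $u_p=\cos\theta_p$ and $v_p=\sin\theta_p$, where
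$$\cos2\theta_p=\frac{\xi_p}{E_p},\qquad \sin2\theta_p=\frac{\Delta_p}{E_p},\qquad \xi_p=t(p)-\mu,\qquad E_p=\sqrt{\xi_p^2+\Delta_p^2}.$$
For momentum transfer $\mathbf q$, subscripts $\pm$ denote the arguments $\mathbf p\pm\mathbf q/2$. We need $\epsilon=E_++E_-$ and the coherence factors
$$d=\sin(\theta_++\theta_-),\quad a=\cos(\theta_++\theta_-),\quad s=\sin(\theta_--\theta_+),\quad b=\cos(\theta_--\theta_+). \tag{2.1}$$
We write $\langle g\rangle=\int d^3p\,g/[(2\pi)^3\rho]$ and $(x,y)=\langle xy\rangle$. The structure function of the uncorrelated BCS state is $S_F(q)=(d,d)$.

Let $V(q)\equiv\tilde V_{\rm p-h}(q)$ be the particle-hole interaction, which includes a factor $\rho$. With the free single-particle spectrum used there, the Euler equation of Ref. [4], Section 5.3, is
$$S(q)=\sqrt{\frac{t(q)}{2[\Lambda_{\rm FK}(q)+V(q)]}},\qquad \Lambda_{\rm FK}=\frac{t}{2S_F^2}+\tilde R. \tag{2.2}$$
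The "energy numerator" term is $\tilde R=\tilde\sigma_u'/S_F^2$, with
$$\tilde\sigma_u'(q)=4\big\langle \xi_p(u_p^2-v_p^2)\,u_pv_p\,u_{\mathbf p+\mathbf q}v_{\mathbf p+\mathbf q}\big\rangle=\Big\langle\frac{\xi_p^2\,\Delta_p\Delta_{\mathbf p+\mathbf q}}{E_p^2\,E_{\mathbf p+\mathbf q}}\Big\rangle. \tag{2.3}$$

In the normal system, $\Lambda_{\rm FK}$ is replaced by $\Lambda_n=t/2S_n^2$, where $S_n$ is the structure function of the free gas. One has $\Lambda_n(0+)=\frac43mc_F^2$, with $mc_F^2=\frac23e_F$. This gives the familiar condition $F_0^s\equiv V(0+)/mc_F^2>-4/3$.

In the superfluid, $S_F(0+)>0$, so a solution requires $V(0+)+\tilde R(0+)>0$. The instability was inferred by assuming that $\tilde R(0+)$ vanishes with the gap.

### 2.2 Long wavelength analysis

Let $\mu=e_F=t(k_F)$ and $\Delta_p=\Delta f(p)$, where
$$f(k_F)=1,\qquad |f|+k_F|f'|\le C_f\,(1+p/k_F)^{-2}. \tag{2.4}$$
The shape $f$ may depend on $\Delta$ and may change sign, but $C_f$ is fixed. Put $L=\ln(e_F/\Delta)$. The integrals are evaluated in Appendix A:
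$$S_F(0+)=\frac{3\pi\Delta}{4e_F}\Big[1+O\Big(\frac{\Delta L}{e_F}\Big)\Big],\qquad \tilde\sigma_u'(0+)=\frac{3\Delta^2}{2e_F}\,[L+O(1)].$$
The numerator of $\tilde R(0+)$ does vanish with the gap, but the denominator vanishes faster:
$$\tilde R(0+)=\frac4{\pi^2}\,mc_F^2\,\big[\ln(e_F/\Delta)+O(1)\big]\;\longrightarrow\;+\infty. \tag{2.5}$$
Since $\tilde R(q)\to0$ at any fixed $q>0$, the limits $q\to0$ and $\Delta\to0$ do not commute.

Appendix A also treats all intermediate wave numbers, with the result
$$\liminf_{\Delta\to0}\ \inf_{q>0}\ \frac{\Lambda_{\rm FK}(q)}{\Lambda_n(q)}\ge1. \tag{2.6}$$
We conclude:

*If $V(q)\ge-(1-\eta)\Lambda_n(q)$ for all $q$ and some $\eta>0$, then Eq. (2.2) has a positive solution at all $q$ once $\Delta/e_F$ is below a bound that depends only on $\eta$ and $C_f$.*

### 2.3 Stability and consistency

An exact property of the wave function explains this result. The operator $e^{\phi\hat N}$ commutes with the correlation operator and maps $v_p/u_p$ to $e^{2\phi}v_p/u_p$. It therefore maps the family of correlated BCS states into itself.

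Let $E(N)$ be the lowest energy in this family at mean particle number $N$, and apply $e^{\phi\hat N}$ to the minimizer. Then $\langle H\rangle_\phi\ge E(\langle\hat N\rangle_\phi)$, with equality at $\phi=0$. The uniform compression generated by a local factor is thus at least as stiff as the optimized equation of state. This holds to all orders, hard cores included.

The problem to be solved is therefore an excess of stiffness.

## 3. BCS theory for state-dependent correlations

### 3.1 Ring diagrams

We take an arbitrary particle-hole interaction $V(q)$, for example that of an FHNC-EL calculation, and a local pairing interaction $U$:
$$H'=\sum_{\mathbf k\sigma}\xi_k\hat a^\dagger_{\mathbf k\sigma}\hat a_{\mathbf k\sigma}+\frac1{2N}\sum_{\mathbf q\ne0}V(q)\rho_{\mathbf q}\rho_{-\mathbf q}+\frac1\Omega\sum_{\mathbf q\mathbf p\mathbf p'}U(\mathbf p-\mathbf p')P^\dagger_{\mathbf p\mathbf q}P_{\mathbf p'\mathbf q}. \tag{3.1}$$
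Here $P^\dagger_{\mathbf p\mathbf q}=\hat a^\dagger_{\mathbf p+\mathbf q/2\uparrow}\hat a^\dagger_{-\mathbf p+\mathbf q/2\downarrow}$. The uniform Hartree term is absorbed in $\mu$; it adds $V(0+)$ to $mc^2$.

We let $U$ act on functions of $\mathbf p$ by convolution, so the gap equation reads $\Delta=-U(uv)$. We make two assumptions:

1. $U(r)$ is radial, bounded, and decays faster than any power. The gap function is real and radial, and $\min_pE_p>0$.
2. The operator $2E+U$ is non-negative, and $uv$ is its only zero mode.

The second assumption expresses the stability of the BCS state in the pairing channel. By the Perron–Frobenius argument, it holds for a positive gap function if $U$ has a negative Fourier transform, as the Pöschl–Teller well does.

Let $\beta^\dagger_{\mathbf p\mathbf q}=\alpha^\dagger_{\mathbf p+\mathbf q/2\uparrow}\alpha^\dagger_{-\mathbf p+\mathbf q/2\downarrow}$ create two quasiparticles, and put $X=\beta^\dagger_{\mathbf p\mathbf q}+\beta_{\mathbf p,-\mathbf q}$ and $Y=\beta^\dagger_{\mathbf p\mathbf q}-\beta_{\mathbf p,-\mathbf q}$. For $\mathbf q\ne0$, the two-quasiparticle parts of the operators in Eq. (3.1) are
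$$\rho_{\mathbf q}\simeq\sum_{\mathbf p}d\,X,\qquad P^\dagger_{\mathbf p\mathbf q}\simeq\tfrac12(aX+bY).$$

The ring diagrams are summed by keeping these parts and treating the $\beta$ as bosons [7, 17]. Appendix B shows that this is exact, for our trial states, in the limit of large degeneracy.

The mixed $XY$ terms cancel between $\mathbf q$ and $-\mathbf q$ up to a constant. After separating cosine and sine waves, one is left with one set of oscillators per wave vector:
$$h_q=\tfrac12\,x\cdot\mathcal K x+\tfrac12\,\pi\cdot\mathcal M\pi, \tag{3.2}$$
$$\mathcal K=\mathcal K_0+2V|d)(d|,\qquad \mathcal K_0=\epsilon+aUa,\qquad \mathcal M=\epsilon+bUb. \tag{3.3}$$
The BCS state is the Gaussian $e^{-|x|^2/2}$. Appendix C shows that $\mathcal K_0$ and $\mathcal M$ are strictly positive for $q\neq0$.

Gauge invariance enters through one identity. From Eq. (2.1),
$$bd=u_+v_++u_-v_-,\qquad E_\pm d=\Delta_\pm b\pm\xi_\pm s,\qquad ds=v_-^2-v_+^2.$$
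The gap equation gives $U(bd)=-\Delta_+-\Delta_-$. Hence
$$j\equiv\mathcal Md=(\xi_+-\xi_-)\,s,\qquad (d,\mathcal Md)=2t(q)\langle v^2\rangle=t(q). \tag{3.4}$$

### 3.2 Euler equations

For each $\mathbf q$, choose a finite-dimensional space $\mathcal A$ of real, even functions of $\mathbf p$ with finite kinetic energy. We require $d\in\mathcal A$ and take the same space for $\pm\mathbf q$.

To an orthonormal basis $e_k$ of $\mathcal A$ we assign one-body operators $Q_k(\mathbf q)$ whose two-quasiparticle part is $\sum_{\mathbf p}e_kX$. For a nodeless gap function, a number-conserving choice is
$$Q_k(\mathbf q)=\sum_{\mathbf p\sigma}\frac{e_k}{d}\,\hat a^\dagger_{\mathbf p+\mathbf q/2,\sigma}\hat a_{\mathbf p-\mathbf q/2,\sigma}.$$
The trial state is $F|{\rm BCS}\rangle$, as in Ref. [18], where $F$ is *any* function of these operators. The choice $\mathcal A={\rm span}\{d\}$ covers Feenberg functions with spin-independent correlations of all orders.

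In the oscillator coordinates, the trial state is an arbitrary function of the components of $x$ in $\mathcal A$, times the unchanged Gaussian of the remaining components. The latter have zero mean position and momentum, so the terms of Eq. (3.2) that couple the two sets drop out. We must therefore minimize Eq. (3.2) with $\mathcal K$ and $\mathcal M$ replaced by their projections $\mathcal K_{\mathcal A}$ and $\mathcal M_{\mathcal A}$.

A minimum exists if and only if $\mathcal K_{\mathcal A}>0$. It is the Gaussian $e^{-x\cdot Wx/2}$, where $W>0$ solves the Euler equation
$$W\mathcal M_{\mathcal A}W=\mathcal K_{\mathcal A}. \tag{3.5}$$
The optimal correlation operator thus contains only pair correlations:
$$F=\exp\Big[\frac1{4N}\sum_{\mathbf q\ne0}\sum_{kl}(1-W)_{kl}\,Q_k(\mathbf q)Q_l^\dagger(\mathbf q)\Big]. \tag{3.6}$$

Put $\mathcal B=\mathcal M_{\mathcal A}^{1/2}\mathcal K_{\mathcal A}\mathcal M_{\mathcal A}^{1/2}$ and $g=\mathcal M_{\mathcal A}^{1/2}d$. Then $W^{-1}=\mathcal M_{\mathcal A}^{1/2}\mathcal B^{-1/2}\mathcal M_{\mathcal A}^{1/2}$. The structure function and the energy gain per wave vector are
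$$S_{\mathcal A}=(g,\mathcal B^{-1/2}g),\qquad \delta E_{\mathcal A}=\tfrac12{\rm Tr}\,\mathcal B^{1/2}-\tfrac14{\rm Tr}(\mathcal K_{\mathcal A}+\mathcal M_{\mathcal A}). \tag{3.7}$$
The energy can only decrease when $\mathcal A$ is enlarged.

The density response of the oscillators at imaginary frequency is
$$\chi_{\mathcal A}(i\omega)=-2\big(g,(\mathcal B+\omega^2)^{-1}g\big)=-2\big(d,(\mathcal K_{\mathcal A}+\omega^2\mathcal M_{\mathcal A}^{-1})^{-1}d\big). \tag{3.8}$$
Since $V$ enters through a term of rank one,
$$\frac1{\chi_{\mathcal A}}=\frac1{\chi_{0,\mathcal A}}-V,\qquad S_{\mathcal A}=-\frac1\pi\int_0^\infty\chi_{\mathcal A}(i\omega)\,d\omega, \tag{3.9}$$
where $\chi_{0,\mathcal A}$ is the response at $V=0$. By Eq. (3.4), $(g,g)=t$. *The $f$-sum rule therefore holds for every $\mathcal A$.*

Without the projection, Eqs. (3.8) and (3.9) define the gauge-invariant ring sum. We denote its quantities by $\chi$ and $S$, without a subscript.

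### 3.3 Stability

Define the stiffness $\Lambda_{\mathcal A}=-1/\chi_{0,\mathcal A}(0)$. The condition $\mathcal K_{\mathcal A}>0$ is then equivalent to
$$\Lambda_{\mathcal A}(q)+V(q)>0. \tag{3.10}$$
Introduce the static response vector
$$y=\mathcal K_0^{-1}d,$$
so that the unprojected stiffness is $\Lambda=1/[2(d,y)]$. Completing the square gives
$$\frac1{2\Lambda_{\mathcal A}}=\max_{x\in\mathcal A}\big[2(d,x)-(x,\mathcal K_0x)\big]=\frac1{2\Lambda}-\min_{x\in\mathcal A}\big(x-y,\mathcal K_0(x-y)\big). \tag{3.11}$$
Hence $\Lambda_{\mathcal A}\ge\Lambda$, and we conclude:

*No choice of correlations produces a spurious instability. The stability range at wave number $q$ coincides with that of the gauge-invariant ring sum if and only if $y\in\mathcal A$.*

For local correlations, $\mathcal A={\rm span}\{d\}$, Eq. (3.7) reduces to the form (2.2), with the stiffness
$$\Lambda_{\rm loc}=\frac{(d,\mathcal K_0d)}{2S_F^2}=\frac{t+(ad,Uad)-(bd,Ubd)}{2S_F^2}. \tag{3.12}$$

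The vector $y$ has a simple meaning. The gap equation can be written as
$$\xi\sin2\theta+\cos2\theta\;U(\tfrac12\sin2\theta)=0.$$
Its derivative with respect to $\mu$ is $\mathcal K_0\,\partial_\mu\theta=d$, taken at $q=0$. Thus $y=\partial_\mu\theta$ there. Since $\partial_\mu\ln\rho=2(d,\partial_\mu\theta)$,
$$\Lambda(0+)=\rho\,\frac{d\mu}{d\rho}\equiv mc_0^2,\qquad mc^2=mc_0^2+V(0+), \tag{3.13}$$
where $c$ is the hydrodynamic speed of sound. This is the compressibility sum rule.

A local factor can only rescale $v_p/u_p$. The operator belonging to $y$ instead lets the pair function follow the local chemical potential.

### 3.4 Long wavelength analysis

The correct static response does not by itself fix the slope of $S(q)$. One must also show that the phonon exhausts the sum rules.

Appendix C establishes that there is an $\omega_0>0$, independent of $\mathcal A$, such that for small $q$ and all $x\in\mathcal A$,
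$$\frac{(d,x)^2}{t}\le(x,\mathcal M_{\mathcal A}^{-1}x)\le\frac{(d,x)^2}{t}+\frac{(x,\mathcal K_0x)}{\omega_0^2}. \tag{3.14}$$
The left inequality holds for all $q\neq0$.

By Eq. (3.8), $-2/\chi_{0,\mathcal A}$ is the minimum of $(x,\mathcal K_0x)+\omega^2(x,\mathcal M_{\mathcal A}^{-1}x)$ subject to $(d,x)=1$. Therefore
$$2(\Lambda_{\mathcal A}+V)+\frac{\omega^2}t\le-\frac2{\chi_{\mathcal A}(i\omega)}\le2(\Lambda_{\mathcal A}+V)+\frac{\omega^2}t+\frac{2\Lambda_{\mathcal A}\omega^2}{\omega_0^2}.$$
The frequency integral (3.9) now gives
$$\Big(1+\frac{2t\Lambda_{\mathcal A}}{\omega_0^2}\Big)^{-1/2}\le S_{\mathcal A}\,\sqrt{\frac{2(\Lambda_{\mathcal A}+V)}{t}}\le1. \tag{3.15}$$
The stiffness $\Lambda_{\mathcal A}\le\Lambda_{\rm loc}$ stays bounded as $q\to0$, so the two bounds differ by $O(q^2)$. With Eq. (3.13) we conclude:

*If $y\in\mathcal A$ and $mc^2>0$, the optimized wave function has $S(q)\sim q/2mc$, with the hydrodynamic speed of sound. Local correlations give $S(q)\sim q/2mc_{\rm loc}$, where $mc_{\rm loc}^2=\Lambda_{\rm loc}(0+)+V(0+)\ge mc^2$.*

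For comparison, the BCS Lindhard function of Ref. [4] is obtained by setting $\mathcal K_0=\mathcal M=\epsilon$ in Eq. (3.8). At $q=0$ it equals $-2\langle d^2\epsilon/(\epsilon^2+\omega^2)\rangle$, which is nonzero at all frequencies. Its ring sum therefore has $S(0+)>0$ and misses the phonon limit.

### 3.5 Two correlation operators

The smallest adequate space is $\mathcal A={\rm span}\{d,y\}$. It does not depend on $V$. If $y\propto d$, local correlations already suffice. Otherwise, the overlap matrix and the matrices of $\mathcal K_0$ and $\mathcal M$ in the basis $(d,y)$ are
$$\mathsf G=\begin{pmatrix}S_F&\frac1{2\Lambda}\\ \frac1{2\Lambda}&(y,y)\end{pmatrix},\qquad \mathsf K=\begin{pmatrix}2S_F^2\Lambda_{\rm loc}&S_F\\ S_F&\frac1{2\Lambda}\end{pmatrix},\qquad \mathsf M=\begin{pmatrix}t&(j,y)\\ (j,y)&(y,\mathcal My)\end{pmatrix}.$$
Let $\omega_1^2$ and $\omega_2^2$ be the eigenvalues of $\mathsf G^{-1}\mathsf M\mathsf G^{-1}\mathsf K$, and put $\gamma=\sqrt{1+V/\Lambda}$. The rank-one form of the interaction gives
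$${\rm Tr}\,\mathcal B=\omega_1^2+\omega_2^2+2tV,\qquad \sqrt{\det\mathcal B}=\omega_1\omega_2\gamma,\qquad (g,\mathcal B^{-1}g)=\frac1{2\Lambda\gamma^2}.$$
Every positive $2\times2$ matrix obeys
$$\mathcal B^{-1/2}=\frac{1+\sqrt{\det\mathcal B}\;\mathcal B^{-1}}{\big({\rm Tr}\,\mathcal B+2\sqrt{\det\mathcal B}\big)^{1/2}},$$
as one checks on its eigenvalues. The Euler equation is therefore solved by
$$\boxed{\,S_{\mathcal A}(q)=\frac{t+\dfrac{\omega_1\omega_2}{2\Lambda\gamma}}{\sqrt{\omega_1^2+\omega_2^2+2\,\omega_1\omega_2\,\gamma+2tV}},\qquad \gamma=\sqrt{1+\frac{V}{\Lambda}}\,.} \tag{3.16}$$

This is the replacement for Eq. (2.2). The functions $\Lambda$, $\omega_1$ and $\omega_2$ are computed once from the BCS state, and no frequency integration remains. By Sections 3.2–3.4, Eq. (3.16) has the correct stability range, obeys both sum rules, and has the correct phonon limit.

### 3.6 Convergence to the ring sum

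The remaining error can be reduced systematically. For $n\ge1$, let $h=\pi/\sqrt n$ and $\nu_l=\sqrt{2t\Lambda}\,e^{lh}$. Enlarge ${\rm span}\{d,y\}$ by the vectors
$$x_l=(\mathcal K_0+\nu_l^2\mathcal M^{-1})^{-1}d,\qquad z_l=\mathcal M^{-1}x_l,\qquad |l|\le n.$$
The resulting space has dimension at most $4n+4$ and is again independent of $V$.

The equations $\mathcal Mz_l=x_l$ and $\mathcal K_0x_l+\nu_l^2z_l=d$ remain valid after projection. Hence $\chi_{\mathcal A}(i\nu_l)=\chi(i\nu_l)$ for $|l|\le n$ and for every stable $V$.

We compare the two frequency integrals by the trapezoidal rule in $\ln\omega$, a standard device [19]. Both $-\chi$ and $-\chi_{\mathcal A}$ are positive superpositions of terms $1/(\omega^2+\omega'^2)$. The substitution $\omega=\omega'e^u$ turns the integral of each term into that of $1/\cosh u$. By Poisson summation, the sum
$$-\frac h\pi\sum_{l=-\infty}^\infty\nu_l\,\chi(i\nu_l)$$
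reproduces $S$ with a relative error of at most
$$2\sum_{k\ge1}\frac1{\cosh(\pi^2k/h)}\le4.2\,e^{-\pi\sqrt n}.$$
The same holds for $S_{\mathcal A}$. Both structure functions are at most $\gamma^{-1}\sqrt{t/2\Lambda}$, by the upper bound in Eq. (3.15).

The two sums differ only in the terms with $|l|>n$. There, both $-\chi$ and $-\chi_{\mathcal A}$ lie between $0$ and $\min\{1/(\Lambda\gamma^2),\,2t/\nu_l^2\}$. Summing the two geometric series bounds the difference by
$$\frac2\pi\,(1+\gamma^{-2})\sqrt{\frac{t}{2\Lambda}}\;e^{-\pi\sqrt n}.$$
Adding the errors and using $2/\gamma\le1+\gamma^{-2}$, we obtain
$$|S_{\mathcal A}(q)-S(q)|\le5\,(1+\gamma^{-2})\sqrt{\frac{t}{2\Lambda}}\;e^{-\pi\sqrt n}. \tag{3.17}$$

*This bound holds for all wave numbers, all gaps and all stable $V$, with the same numerical constants.* Since $\partial_V\delta E_{\mathcal A}=\frac12(S_{\mathcal A}-S_F)$, the $V$-dependent part of the energy at each $q$ converges at the same rate.

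## 4. Applications

### 4.1 Weakly coupled systems

Consider a family of pairing interactions with $\int d^3r\,(1+k_Fr)^2|U(r)|$ bounded, whose gap functions obey Eq. (2.4). At $q=0$ we have $b=1$ and $Ud=-2\Delta_p$, so
$$(d,\mathcal K_0d)=2\langle\Delta_p^2/E\rangle+(ad,Uad).$$
The first term is $3\Delta^2[L+O(1)]/e_F$. The second has no logarithm, because $ad=\xi\Delta_p/E^2$ is odd about the Fermi surface to leading order (Appendix A). Eq. (3.12) gives
$$\frac{c_{\rm loc}^2}{c_F^2}=\frac4{\pi^2}\ln\frac{e_F}\Delta+F_0^s+O(1). \tag{4.1}$$
The leading term agrees with Eq. (2.5), which was obtained from the cluster expansion of Ref. [4].

The true weak-coupling limit is $c_0\to c_F$ [7]. The two-operator wave function therefore has $c^2/c_F^2\to1+F_0^s$, and it obeys Landau's condition $F_0^s>-1$.

### 4.2 The zero-range gas

In the usual contact model, $U$ is a constant kernel whose cutoff is removed at fixed scattering length $a_0$. The equation $\mathcal K_0y=d$ is then separable. With the gap equation, its solution is
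$$y=\frac{d+\lambda a}{\epsilon},\qquad \lambda=\frac{\langle ad/\epsilon\rangle}{\langle1/2E-a^2/\epsilon\rangle}.$$
At $q=0$, $\lambda=\partial\Delta/\partial\mu$, and
$$\frac1{mc_0^2}=(1+\lambda^2)\,\Big\langle\frac{\Delta^2}{E^3}\Big\rangle.$$
The BCS Lindhard function gives only $\langle\Delta^2/E^3\rangle$. It therefore overestimates the stiffness by the factor $1+\lambda^2$.

For local correlations at $q=0$, write $ad=d-w$ with $w=\Delta(E-\xi)/E^2$. Then
$$(d,\mathcal K_0d)=4\Delta\langle w\rangle+(w,Uw).$$
The last term vanishes as the cutoff is removed, because $w$ is integrable and the bare coupling tends to zero.

Measure energies in units of $e_F$, now defined by the density, and put $z=\mu+i\Delta$. Then $\langle g\rangle=\frac34\int_0^\infty\sqrt e\,g\,de$. We use an elementary integral and the gap equation,
$$\int_0^\infty\!\sqrt e\,\Big[\frac1{e-z}-\frac1e\Big]de=i\pi\sqrt z,\qquad \int_0^\infty\!\sqrt e\,\Big[\frac1e-\frac1E\Big]de=\frac\pi{k_Fa_0}.$$
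They give
$$S_F(0+)=\frac{3\pi}4\,\Delta\,{\rm Re}\sqrt z,\qquad \langle w\rangle=\frac{3\pi}4\,\Delta\Big({\rm Im}\sqrt z-\frac1{k_Fa_0}\Big).$$
For $V=0$ we obtain
$$\frac{c_{\rm loc}^2}{c_F^2}=\frac4\pi\;\frac{{\rm Im}\sqrt z-1/(k_Fa_0)}{({\rm Re}\sqrt z)^2}. \tag{4.2}$$

The known mean-field values of $\mu$ and $\Delta$ [20] give three cases.

- **BEC limit.** Here $\mu\simeq-(k_Fa_0)^{-2}+2k_Fa_0/3\pi$ and $\Delta^2\simeq16/(3\pi k_Fa_0)$. Eq. (4.2) becomes $k_Fa_0/\pi$, which equals $c_0^2/c_F^2$. Local correlations suffice for tightly bound pairs.
- **Unitarity.** Here $\mu=0.5906$ and $\Delta=0.6864$. Eq. (4.2) gives $0.675$, compared with $c_0^2/c_F^2=0.591$. The BCS Lindhard function does worse: $\lambda=\Delta/\mu$, so its stiffness is too large by a factor of $2.35$.
- **BCS limit.** Eq. (4.2) diverges as $4/(\pi k_F|a_0|)\simeq8L/\pi^2$. This is twice the leading term of Eq. (4.1), because the zero-range limit has been taken first.

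## 5. Discussion

We have confirmed the conclusion of Ref. [4] that local correlations are inadequate for a weakly paired superfluid, but we find a different reason. They remain stable at small gaps, and their speed of sound is too high by an unbounded factor. The defect can be removed within variational theory by a single additional operator. The three treatments compare as follows.

| | Local correlations | BCS Lindhard function [4] | Two operators, Eq. (3.16) |
|---|---|---|---|
| Wave function | yes | none given | yes |
| $f$-sum rule | obeyed | violated | obeyed |
| Stability range | too large | correct as $\Delta\to0$ | that of the full ring sum, for all $q$ and $\Delta$ |
| $S(q\to0)$ | $q/2mc_{\rm loc}$ | nonzero constant | $q/2mc$ |

The results have two limitations. First, Section 2.2 concerns Eq. (2.2) for a given particle-hole interaction, as does the argument it corrects. It does not prove that the coupled nonlinear FHNC-EL equations have a solution.

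Second, Sections 3 and 4 are statements about ring diagrams. They are exact at large degeneracy and are an approximation for two spin states. Since they hold for arbitrary $V(q)$, they apply to whatever particle-hole interaction a ladder summation produces. We have not derived the parallel connections and exchange diagrams of the new correlation functions, which a complete hard-core calculation would need.

## Appendix A. Weak-coupling estimates

Set $k_F=e_F=1$. All constants depend only on $C_f$. Choose $\delta>0$ such that $f\ge\frac12$ for $|\xi|\le2\delta$.

**Values at $q=0$.** In the shell $|\xi|\le\delta$, we have $f=1+O(\xi)$, and the measure is $\frac34[1+O(\xi)+O(\Delta)]\,d\xi$. Outside the shell, $E\ge{\rm const}\,(1+p^2)$, and the integrals below receive $O(\Delta^2)$. Therefore
$$\Big\langle\frac{\Delta_p^2}{E^2}\Big\rangle=\frac{3\pi}4\Delta+O(\Delta^2L),\qquad \Big\langle\frac{\Delta_p^2}E\Big\rangle=\frac32\Delta^2[L+O(1)].$$
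The first integral is $S_F(0+)$. The second differs from $\tilde\sigma_u'(0+)$ by $\langle\Delta_p^4/E^3\rangle=O(\Delta^2)$.

**The structure function.** We have $S_F=2\langle u_+^2v_-^2\rangle+2\langle u_+v_+u_-v_-\rangle$. The occupation $v^2$ differs from the Fermi step by at most $\Delta_p^2/2E^2$. Applying the Cauchy–Schwarz inequality to the second term, we get
$$|S_F(q)-S_n(q)|\le C\Delta\quad\text{for all }q. \tag{A.1}$$

**The energy numerator.** For all $q$,
$$|\tilde\sigma_u'|\le C\Delta\,\langle|\Delta_p|/E\rangle\le C\Delta^2L.$$
For small $q$, the integrand of Eq. (2.3) is positive in the shell. It exceeds ${\rm const}\,\Delta^2/|\xi|$ where $q+\Delta\le|\xi|\le\delta$. The exterior contributes $O(\Delta^2)$. Hence
$$\tilde\sigma_u'(q)\ge\Delta^2\Big[C_1\ln\frac1{q+\Delta}-C_2\Big],\qquad C_1>0. \tag{A.2}$$
This is non-negative if both $q$ and $\Delta$ are below some $q_0>0$.

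**Proof of Eq. (2.6).** Fix a large number $Z$, and recall that $S_n\ge\frac12\min(q,2)$. There are three regimes.

1. For $q\le Z\Delta$, Eq. (A.1) gives $S_F\le C(Z+1)\Delta$. By Eq. (A.2), $\tilde R\to\infty$ uniformly as $\Delta\to0$, while $\Lambda_n$ is bounded.
2. For $Z\Delta\le q\le q_0$, we have $\tilde R\ge0$ and $S_F\le(1+C/Z)S_n$. Thus $\Lambda_{\rm FK}/\Lambda_n\ge(1+C/Z)^{-2}$.
3. For $q\ge q_0$, both $\tilde\sigma_u'/t\to0$ and $S_F/S_n\to1$ uniformly.

Letting $\Delta\to0$ and then $Z\to\infty$ proves the claim.

**The term $(ad,Uad)$.** The Fourier transform of $ad$ is $\Delta\int d\xi\,\varphi(\xi)\,\xi/E^2$, where $\varphi$ is the product of the density of states, $f$, and $j_0(pr)$. In the shell, $\varphi$ has Lipschitz constant $C(1+r)$.

Subtract the odd function $\varphi(0)\,\xi/(\xi^2+\Delta^2)$, whose integral over the shell is zero. The remainder is bounded by $C(1+r)$, and the exterior integral is $O(1)$. The transform is therefore at most $C\Delta(1+r)$, and
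$$|(ad,Uad)|\le C\Delta^2\int d^3r\,(1+r)^2|U(r)|.$$

## Appendix B. The limit of large degeneracy

Take $n_f$ copies of the fermions, as in Ref. [10]. In Eq. (3.1), sum $\rho$ and $P$ over the copies and divide both interactions by $n_f$. We work in a finite box with finitely many momenta. The box and the cutoff are removed after the limit $n_f\to\infty$.

For a fermion bilinear $O$, define
$$\hat O=n_f^{-1/2}\sum_i\,(O_i-\langle O\rangle_{\rm BCS}),$$
where $i$ labels the copies. By the gap equation, $H'$ is exactly the sum of a constant, the quasiparticle Hamiltonian $H_{\rm qp}$, and a quadratic form in such operators.

Expand a BCS expectation value $\langle\hat O_1\cdots\hat O_k\rangle$ according to which factors belong to the same copy. Partitions containing a single-element block vanish. A partition with $r$ blocks has weight $n_f^{r-k/2}[1+O(1/n_f)]$. Only pairings survive as $n_f\to\infty$, which is the quantum central limit theorem [21]. Each pairing involves only the two-quasiparticle parts and has its bosonic value.

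Next, $H_{\rm qp}$ annihilates the BCS state, and $[H_{\rm qp},\hat O]$ is again an operator of the same kind. For polynomial $F$, the norm, the energy gain and the structure function of $F|{\rm BCS}\rangle$ are thus finite combinations of these moments. They converge to the values given by Eq. (3.2).

Polynomials times the BCS Gaussian are dense in the energy norm of the oscillators. The state (3.6) is understood as the limit of such states. In particular, $\sum_{\mathbf q}\delta E_{\mathcal A}$ is an upper bound on the correlation energy in this limit.

## Appendix C. Properties of the oscillator Hamiltonian

**Positivity.** The operator $U$ commutes with translations in $\mathbf p$, so $2E_\pm+U$ are translates of $2E+U$. Their mean $\epsilon+U$ is therefore non-negative; compare Ref. [22]. For $q\ne0$ it has no zero mode, because a nonzero square-integrable function cannot be proportional to its own translate.

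Since $a^2+d^2=b^2+s^2=1$,
$$\mathcal K_0=\epsilon d^2+a(\epsilon+U)a,\qquad \mathcal M=\epsilon s^2+b(\epsilon+U)b.$$
For $q\neq0$, a zero mode $x$ of $\mathcal K_0$ would obey $dx=ax=0$, so $x=0$. The same argument applies to $\mathcal M$.

At $q=0$, a zero mode of $\mathcal K_0$ obeys $dx=0$ and $ax=\lambda d$ for some number $\lambda$. Multiplying the second equation by $d$ gives $\lambda=0$, so again $x=0$.

The operator $U$ is relatively compact, so the spectra below $2\min E$ are discrete. This proves strict positivity. It also shows that $\mathcal M$ at $q=0$ has a gap above its zero mode $d$.

**Small wave numbers.** By assumption 1, the gradient of $\Delta_p$ is bounded and square integrable. Hence $\nabla\theta$ is bounded and $(1+p)\nabla\theta$ is square integrable.

The quadratic forms of $\mathcal K_0$ and $\mathcal M$ differ from those at $q=0$ by at most $Cq\,(x,(1+p^2)x)$, and $d$ is continuous in $q$. It follows that $\Lambda$ and $\Lambda_{\rm loc}$ are continuous at $q=0$. It also follows that, for some $\kappa>0$ and all small $q$, we have $\mathcal K_0\ge\kappa$, and $\mathcal M\ge\kappa$ on vectors orthogonal to $d$.

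Finally, Eq. (3.4) gives $|j|\le(pq/m)\,|\theta_+-\theta_-|$, so $\|j\|\le Ct$.

**Proof of Eq. (3.14).** Let $w$ be orthogonal to $j$, and write $w=w_\perp+\lambda d$ with $w_\perp$ orthogonal to $d$. Then $\lambda=-(j,w_\perp)/t$, so $|\lambda|\le C\|w_\perp\|$. For small $q$,
$$(w,\mathcal Mw)=(w_\perp,\mathcal Mw_\perp)-\lambda^2t\ge\kappa'\|w\|^2$$
with some $\kappa'>0$.

Every vector in $\mathcal A$ has the form $\zeta d+w$, with $w\in\mathcal A$ orthogonal to $j$. The two parts are not coupled by $\mathcal M$. Hence
$$(x,\mathcal M_{\mathcal A}^{-1}x)=\max_\zeta\big[2\zeta(d,x)-\zeta^2t\big]+\max_w\big[2(w,x)-(w,\mathcal Mw)\big].$$
The first maximum is $(d,x)^2/t$. The second is non-negative for all $q\neq0$, and for small $q$ it is at most $\|x\|^2/\kappa'\le(x,\mathcal K_0x)/\kappa\kappa'$. This proves Eq. (3.14), with $\omega_0^2=\kappa\kappa'$.
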